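# Almost-Hermitian Random Matrices: Joint Eigenvalue Statistics at Several Complex Values of the Parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Using the Kac–Rice formula, we find the joint statistics of the spectra of any finite number of correlated Gaussian almost-Hermitian matrices. Their mixed correlation functions of every order are proved to converge in the bulk, and the limits are given by a single integral formula. This formula reduces to the Fyodorov–Khoruzhenko–Sommers determinant when the matrices coincide, and to the Simons–Altshuler correlator for two Hermitian matrices. The correlation between a real spectrum and a complex one is examined more closely, and its form factor is obtained in elementary terms.

PACS numbers: 05.45.Mt, 02.10.Yn

---

Random matrices with complex eigenvalues model resonances of open chaotic systems [1], flux lines in superconductors [2] and Dirac spectra at nonzero chemical potential [3]. In each case the departure from Hermiticity is controlled by a parameter. It is therefore natural to ask how the spectra of one sample at different parameter values are related.

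For a single matrix the theory is well developed. Ginibre [4] treated strong non-Hermiticity. Fyodorov, Khoruzhenko and Sommers (FKS) [5] found all correlation functions at *weak non-Hermiticity*, where the imaginary parts are comparable with the level spacing. Bender [6] obtained the edge limit. The FKS kernel has since been shown to be universal for trace-constrained ensembles [7], for Wigner matrices with smooth entry distributions [8] and for almost-Hermitian Coulomb gases [9].

Much less is known about several matrices. In the Hermitian case the parametric pair correlation was found by Simons and Altshuler [10]. For Ginibre matrices, the dynamics was analyzed on mesoscopic scales in [11]. The microscopic pair correlation was derived recently by Fyodorov and Lacroix-A-Chez-Toine [12], and Fyodorov [13] has conjectured its form in other symmetry classes. For weakly open systems, first-order shifts of resonance widths are understood [14]. To our knowledge, no joint correlation function of two spectra has been found in the crossover regime of [5]. The orthogonal polynomials used there need the joint eigenvalue density, which is not known for two correlated matrices.

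Here we solve this problem rigorously for any number of Gaussian matrices and any order of correlation. The answer is Eq. (12). We count eigenvalues together with their eigenvectors, following the Kac–Rice approach of [15], which is closely related to the partial Schur decomposition [16]. The determinants that arise are averaged by the duality and saddle-point method developed for characteristic polynomials in [17].

Let $H,G_1,\dots,G_d$ be independent $N\times N$ Hermitian matrices with densities proportional to $\exp(-\mathrm{Tr}\,H^2/2N)$ and $\exp(-\mathrm{Tr}\,G_\mu^2/2)$. We study the family

$$
J(\beta)=H+\beta\cdot G,\qquad \beta\in\mathbb C^d. \tag{1}
$$

A dot denotes summation over $\mu=1,\dots,d$, without complex conjugation. For $d=1$ and $\beta=i\alpha/2$, the matrix $J/N$ is that of [5], up to a factor $1+O(1/N)$. Varying $\alpha$ follows one sample through the crossover, while real $\beta$ gives the Hermitian problem of [10]. For larger $d$, Eq. (1) also contains the values at finitely many times of an almost-Hermitian matrix driven by Hermitian or Ginibre Brownian motion.

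Fix $E\in(-2,2)$ and put $\kappa=\sqrt{1-E^2/4}$. Near $NE$ the levels of $H$ have density $\kappa/\pi$. Choose $\beta_1,\dots,\beta_n$, with repetitions allowed, such that

$$
\beta_j\neq\bar\beta_l\qquad (j\ne l). \tag{2}
$$

Since $J(\bar\beta)=J(\beta)^\dagger$, the only case really excluded is a repeated Hermitian matrix. Write an eigenvalue of $J(\beta_j)$ as

$$
\zeta_j=NE+w_j,\qquad w_j=z_j+\tfrac E2\,\beta_j\cdot\beta_j,\qquad z_j=x_j+iy_j .
$$

The mixed correlation function $R_n^{(N)}(z_1,\dots,z_n)$ is the density of the expected number of such $n$-tuples. Eigenvalues taken from the same matrix are required to be different. Below, Re and Im of a matrix are its Hermitian components, and $\|\cdot\|$ is the Hilbert–Schmidt norm, with squares summed over $\mu$.

We begin with an exact formula for large but finite $N$. The spectra are almost surely simple, because the discriminants are nonzero polynomials. The eigenvectors $\mathbf v_1,\dots,\mathbf v_n$ belonging to a tuple are also almost surely linearly independent.

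To prove the latter, regard the entries of $H$ and $G_\mu$ as independent complex variables. Suppose that $k$ of the vectors form a minimal dependent set. They then satisfy exactly one linear relation, with all coefficients nonzero, and their $\beta_j$ cannot all coincide. It follows that the $Nk$ equations $(J(\beta_j)-\zeta_j)\mathbf v_j=0$ are independent linear conditions on $(H,G)$. But the data $(\zeta_j,[\mathbf v_j])$ range over a variety of dimension $Nk-(N-k+1)<Nk$. The exceptional $(H,G)$ thus lie in a proper algebraic set, which meets the Hermitian matrices in a null set.

We use the Kac–Rice formula in the following form [18]. Let $\Phi$ be a smooth Gaussian field from an open subset of $\mathbb R^m$ to $\mathbb R^m$, nondegenerate at each point. Then its zeros have intensity equal to the density of $\Phi$ at $0$ times the mean of $|\det\Phi'|$ given $\Phi=0$. We apply this in local charts to

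$$
(\zeta_j,[\mathbf v_j])_{j\le n}\mapsto\big((J(\beta_j)-\zeta_j)\mathbf v_j\big)_{j\le n}.
$$

Scale the vectors so that $(\mathbf v_1,\dots,\mathbf v_n)=UV$, where $U^\dagger U=1_n$ and $V$ is upper triangular with unit diagonal. The Fubini–Study measure of $[\mathbf v_j]$ is $|\mathbf v_j|^{-2N}\prod_{l<j}d^2V_{lj}$ times that of the $j$th column of $U$. The latter has total mass $\pi^{N-j}/(N-j)!$. The factor $|\mathbf v_j|^{-2N}$ is absorbed on passing from the density of $(J-\zeta_j)\mathbf v_j/|\mathbf v_j|$ to that of $(J-\zeta_j)\mathbf v_j$. By unitary invariance we may take $U$ to consist of the first $n$ coordinate vectors.

Let $v_j$ be the $j$th column of $V$, let $\Pi_j$ be the orthogonal projector onto it, and put

$$
X_\mu=V\,\mathrm{diag}(\beta_j^\mu)\,V^{-1},\qquad Z=V\,\mathrm{diag}(z_j)\,V^{-1},\qquad dV=\prod_{j<l}d^2V_{jl}. \tag{3}
$$

Split off the upper $n\times n$ corners:

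$$
H=\begin{pmatrix}NE+h'&L_0^\dagger\\ L_0&H'\end{pmatrix},\qquad G_\mu=\begin{pmatrix}g_\mu&L_\mu^\dagger\\ L_\mu&G'_\mu\end{pmatrix}.
$$

After multiplication by $V^{-1}$, which has unit Jacobian, the eigenvalue equations read

$$
h'=Z+\tfrac E2X\cdot X-g\cdot X,\qquad L_0=-L\cdot X. \tag{4}
$$

These fix $h'$ and $L_0$. The only remaining condition is that the expression for $h'$ be Hermitian. In the variables $\tilde g_\mu=V^\dagger g_\mu V$, again of unit Jacobian, it is

$$
(\beta_l-\bar\beta_j)\cdot\tilde g_{jl}=(w_l-\bar w_j)(V^\dagger V)_{jl},\qquad j\le l. \tag{5}
$$

By Eq. (2) these are independent linear conditions on $g$, so the field is nondegenerate.

The one exception is $j=l$ with $\beta_j$ real, when Eq. (5) says $y_j=0$. In that case we apply the Kac–Rice formula with $\zeta_j$ real and drop this equation. The Jacobian is unchanged, and the formulas below hold with a factor $\delta(y_j)$. Statements about convergence then refer to its coefficient.

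The $j$th Jacobian is the squared modulus of the derivative of the characteristic polynomial at $\zeta_j$. It equals $|\det(\zeta_j-J(\beta_j)+\Pi_j)|^2$, as one sees in an orthonormal basis containing $v_j/|v_j|$. Let $\mathcal D$ be the product of these Jacobians, averaged over $H'$ and $G'$. Then, with $h'$ and $L_0$ given by Eq. (4),

$$
R_n^{(N)}=C_N\int dV\,\Big\langle\delta(\mathrm{Im}\,h')\,e^{-\mathrm{Tr}(NE+h')^2/2N-\|L_0\|^2/N}\,\mathcal D\Big\rangle_{g,L}, \tag{6}
$$

$$
C_N=2^{-n(n-1)/2}(2\pi N)^{-n^2/2}(\pi N)^{-n(N-n)}\prod_{j=1}^n\frac{\pi^{N-j}}{(N-j)!}.
$$

For Hermitian $\Psi$ we write $\delta(\Psi)=\prod_j\delta(\Psi_{jj})\prod_{j<l}\delta^{(2)}(\Psi_{jl})$.

To evaluate $\mathcal D$, let $A,B$ run over $1,\dots,n,\bar1,\dots,\bar n$. A barred index conjugates $\beta$, $\zeta$, $w$ and $z$, and leaves $v_j$ and $\Pi_j$ unchanged. The lower blocks $D_A$ of $J(\beta_A)$ satisfy

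$$
\langle (D_A)_{jl}(D_B)_{km}\rangle=c_{AB}\,\delta_{jm}\delta_{lk},\qquad c_{AB}=N+\beta_A\cdot\beta_B .
$$

Let $W$ be a $2n\times2n$ Hermitian matrix with normalized weight $\exp(-\frac12\sum W_{AB}W_{BA}/c_{AB})$. This complex weight is integrable for large $N$. For anticommuting vectors $\psi_A,\bar\psi_A$, Wick's theorem gives

$$
\big\langle e^{-\sum\bar\psi_AD_A\psi_A}\big\rangle=e^{-\frac12\sum c_{AB}(\bar\psi_A\psi_B)(\bar\psi_B\psi_A)}=\big\langle e^{\,i\sum W_{AB}\bar\psi_A\psi_B}\big\rangle .
$$

In the Berezin integral for the product of determinants we may therefore replace $\bigoplus_A(\zeta_A-D_A)$ by $M\otimes1_{N-n}$, where $M=\mathrm{diag}(\zeta_A)+iW$. Taking a Schur complement and using Eq. (4), we obtain

$$
\begin{aligned}
\mathcal D=\Big\langle(\det M)^{N-n}\det\Big[&\delta_{AB}(w_A-h'-\beta_A\cdot g+\Pi_A)\\
&-(M^{-1})_{AB}\sum_{\mu,\nu}(\beta_A^\mu-X_\mu^\dagger)L_\mu^\dagger L_\nu(\beta_B^\nu-X_\nu)\Big]\Big\rangle_W .
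\end{aligned} \tag{7}
$$

The last determinant has size $2n^2$. For $N\ge n+2n^2$ the whole integrand is a polynomial in $W$.

We now let $N\to\infty$, at first with $V$ and $g$ fixed. Shift the contours of the diagonal entries of $W$ so that $M=N(E/2+i\Omega)$ with $\Omega$ Hermitian, and put $T=E/2-i\Omega$. The weight becomes $\exp[\frac N2\mathrm{Tr}\,T^2+\Xi(T)+O((1+\|T\|^2)/N)]$, where

$$
\Xi(T)=\sum_Aw_AT_{AA}-\tfrac12\sum_{A,B}\beta_A\cdot\beta_B\,T_{AB}T_{BA}.
$$

Each eigenvalue $o$ of $\Omega$ thus carries the factor $e^{N\phi(o)}$, with $\phi(o)=\frac12(E/2-io)^2+\ln(E/2+io)$.

On the real line $\mathrm{Re}\,\phi$ is maximal exactly at $o=\pm\kappa$, and $\phi'$ vanishes there. The values $\phi''(\pm\kappa)$ are complex conjugate, with negative real part and modulus $2\kappa$. Also $\phi(\kappa)+\phi(-\kappa)=E^2/2-1$. Laplace's method therefore applies to the real integral.

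Because of the squared Vandermonde determinant $\Delta^2$, configurations with $k$ eigenvalues near $\kappa$ have relative size $O(N^{-(k-n)^2})$. Only $k=n$ survives. Hence $\Omega=\kappa Q$, where $Q$ is uniformly distributed on the Grassmannian

$$
Q=Q^\dagger,\qquad Q^2=1_{2n},\qquad \mathrm{Tr}\,Q=0,
$$

and there $NM^{-1}=T=E/2-i\kappa Q$. Use the integral $\int_{\mathbb R^k}\Delta(o)^2e^{-\sum o_j^2/2}do=(2\pi)^{k/2}\prod_{j\le k}j!$ [19] for the normalization and for both clusters. For any fixed polynomial $\mathcal P$ this gives

$$
\big\langle(\det M)^{N-n}\mathcal P(NM^{-1})\big\rangle_W=\gamma_n N^{2n(N-n)}(2\kappa N)^{n^2}e^{nN(E^2/2-1)}\Big[\big\langle e^{\Xi(T)}\mathcal P(T)\big\rangle_Q+o(1)\Big], \tag{8}
$$

where $\gamma_n=\prod_{j=0}^{n-1}j!/(n+j)!$. The estimate is uniform for bounded $w_j$. By Stirling's formula, the prefactor in Eq. (8) multiplied by $C_Ne^{-nNE^2/2}$ tends to $\gamma_n\kappa^{n^2}/\pi^n$.

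Next consider the average over $L$. The factor $e^{-\|L_0\|^2/N}$ integrates to $\det(1+\Sigma)^{-(N-n)}$, where $\Sigma=X^\dagger\cdot X/N$, and this tends to $e^{-\|X\|^2}$. Under the reweighted law, the rows of $(L_1,\dots,L_d)$ are independent Gaussian vectors. Their covariance is at most the identity and tends to it. So $L_\mu^\dagger L_\nu/N\to\delta_{\mu\nu}1_n$ in all moments, with moment bounds uniform in $V$.

It remains to justify taking the limit under the integrals over $V$ and $g$. Let $z$ range over a compact set on which the pairs $(\beta_j,z_j)$ are distinct. By Eqs. (7) and (8), the integrand is bounded by a fixed polynomial in $\|V\|$ and $\|g\|$ times

$$
\mathcal W=\exp\Big(-\tfrac12\|g\|^2-E\,\mathrm{Tr}\,h'-\tfrac1{2N}\mathrm{Tr}\,h'^2\Big)\det(1+\Sigma)^{-(N-n)} .
$$

For $E\ne0$ the linear term competes with the determinant. We control it row by row.

Define $\rho_j=\sum_{l<j}\big(\sum_\mu|(g_\mu)_{jl}|^2+|h'_{jl}|^2/N\big)$. The exponent of $\mathcal W$ is then

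$$
\sum_j\Big[-\rho_j-\tfrac12\,g_{jj}\cdot g_{jj}-Eh'_{jj}-h_{jj}'^{\,2}/2N\Big].
$$

Stack the $X_\mu$ into one $nd\times n$ matrix. Let $\mathbf X$ consist of its first $j-1$ columns and let $\mathbf x$ be its $j$th column. Let $\mathbf g$ be the row vector with entries $(g_\mu)_{jl}$ for $l<j$ and zeros elsewhere. Since $Z$ and the $X_\mu$ are upper triangular, Eq. (4) gives

$$
\rho_j=\mathbf g\,(1+\mathbf X\mathbf X^\dagger/N)\,\mathbf g^\dagger,\qquad h'_{jj}=w_j-\beta_j\cdot g_{jj}-\mathbf g\mathbf x .
$$

The ratio of the $j$th to the $(j-1)$th leading principal minor of $1+\Sigma$ is $1+\sigma_j$, where $N\sigma_j=\mathbf x^\dagger(1+\mathbf X\mathbf X^\dagger/N)^{-1}\mathbf x$. The Cauchy–Schwarz inequality gives $|\mathbf g\mathbf x|^2\le N\sigma_j\rho_j$. With $\theta=2/(2+\sigma_j)$ and $0<\epsilon<1$ we find

$$
\begin{aligned}
-Eh'_{jj}-\frac{h_{jj}'^{\,2}}{2N}&\le-\theta Eh'_{jj}+\frac{NE^2}2(1-\theta)^2\\
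&\le C(1+|g_{jj}|)+(1-\epsilon)\rho_j+\frac{NE^2}{4(1-\epsilon)}\,\frac{2\sigma_j}{2+\sigma_j}.
\end{aligned} \tag{9}
$$

Now $2\sigma/(2+\sigma)\le\ln(1+\sigma)$ and $\prod_j(1+\sigma_j)=\det(1+\Sigma)$. Since $E^2<4$, we can choose $\epsilon$ small and conclude that, for some $c>0$ and all large $N$,

$$
\mathcal W\le Ce^{-c\|g\|^2}\det(1+\Sigma)^{-cN}\le Ce^{-c\|g\|^2}\big(1+\|X\|^2/N\big)^{-cN}. \tag{10}
$$

This bound also confines $V$. The matrix $Z+\frac E2X\cdot X$ is triangular with bounded diagonal, and its imaginary part is $\mathrm{Im}(g\cdot X)$. So $\|Z\|$ is polynomially bounded in $\|X\|$ and $\|g\|$. The vector $v_j$ is the $j$th column of the $j$th joint spectral projector of the commuting matrices $Z,X_\mu$. That projector is a polynomial in these matrices with bounded coefficients, because the pairs $(\beta_j,z_j)$ are distinct. Consequently, for every $k$,

$$
\mathcal W\le C_k\big(1+\|V\|+\|\tilde g\|\big)^{-k}\qquad\text{for }N\ge N_0(k). \tag{11}
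$$

The left side of Eq. (5) does not involve $V$ or $z$. Its solutions therefore form a fixed linear space translated by a polynomial in $V$ and $w$. So we are integrating over a fixed Euclidean space, and dominated convergence applies along every convergent sequence of points $z$.

To simplify the limit, shift $g_\mu\to g_\mu+E\,\mathrm{Re}X_\mu$. Then $h'$ becomes $h-\frac E2X^\dagger\cdot X$, with $h=Z-g\cdot X$. In the determinant all terms proportional to $E$ cancel. Completing the square replaces $e^{-E\,\mathrm{Tr}\,h'}$ by

$$
\exp\Big[-E\sum_j\mathrm{Re}\,w_j+\tfrac{E^2}4\Big(\|X\|^2+\mathrm{Re}\sum_j\beta_j\cdot\beta_j\Big)\Big].
$$

The terms without $X$ cancel the $Q$-independent part of $\Xi(T)$. We arrive at

$$
\boxed{\;R_n=\frac{\gamma_n\kappa^{n^2}}{\pi^n}\int dV\,e^{-\kappa^2\|X\|^2}\Big\langle\delta(\mathrm{Im}\,h)\;e^{S(Q)}\det\mathcal K\Big\rangle_{g,Q}\;} \tag{12}
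$$

where $g_1,\dots,g_d$ are independent $n\times n$ Hermitian matrices with density proportional to $e^{-\mathrm{Tr}\,g_\mu^2/2}$, and

$$
\begin{aligned}
S(Q)&=-i\kappa\sum_Az_AQ_{AA}+\frac{\kappa^2}2\sum_{A,B}\beta_A\cdot\beta_B\,|Q_{AB}|^2,\\
\mathcal K_{AB}&=\delta_{AB}(z_A-h-\beta_A\cdot g+\Pi_A)+i\kappa\,Q_{AB}\,(\beta_A-X^\dagger)\cdot(\beta_B-X).
\end{aligned} \tag{13}
$$

This is our main result. *For all $n$ and $d$, all $E\in(-2,2)$ and all parameters satisfying Eq. (2), $R_n^{(N)}$ converges to the function (12). The convergence is uniform on compact sets on which the pairs $(\beta_j,z_j)$ are distinct.*

The formula determines the joint law of the spectra. Take finitely many nonreal parameters, no two equal or conjugate. Each $J(\beta)$ is a complex multiple of a matrix from the ensemble of [5], so its spectrum is determinantal with a nonnegative kernel. Hadamard's inequality bounds its correlation functions by products of the locally bounded one-point function. The counts in bounded sets thus have exponential moments bounded uniformly in $N$. By the Cauchy–Schwarz inequality, tuples containing a nearly coincident pair from one matrix contribute negligibly. All mixed moments therefore converge and determine their limit, so *the local spectra converge jointly in distribution*.

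The determinant in Eq. (12) can be made smaller. When $h$ is Hermitian, the column of $\mathcal K$ along $v_j$ in block $j$ is a unit vector, and so is the row along $v_j$ in block $\bar j$. Hence $\mathcal K$ may be compressed to $\bigoplus_Av_A^\perp$, of dimension $2n(n-1)$. It follows that $R_n$ equals $\kappa^{2n}$ times its value at $\kappa=1$ with arguments $\kappa\beta_j,\kappa z_j$. Equation (12) is also invariant under a common real translation of the $z_j$, or of the $\beta_j$. From now on we set $\kappa=1$.

Let us first recover the result of [5] by taking $d=1$ and all $\beta_j=i\alpha/2$. Then $X=i\alpha/2$, the matrix $\mathcal K$ is block triangular, and $\det\mathcal K=|\Delta(z)|^4$. Since $dV=|\Delta(z)|^{-2}\prod_{j<l}d^2Z_{jl}$,

$$
\int dV\,\langle\delta(\mathrm{Im}\,h)\rangle_g=\frac{2^{n(n-1)}}{|\Delta(z)|^2}\prod_j\frac{2e^{-2y_j^2/\alpha^2}}{\sqrt{2\pi}\,\alpha}.
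$$

The two diagonal $n\times n$ blocks of $Q$ have independent Haar eigenvectors and eigenvalues $q_j$ and $-q_j$. The $q_j$ have density proportional to $\Delta(q)^2$ on $[-1,1]^n$, with Selberg normalization $2^{n^2}n!\,\gamma_n\prod_{j<n}j!^2$. The quadratic part of $S-\|X\|^2$ is $-\frac{\alpha^2}2\sum q_j^2$. Each eigenvector average is a Harish-Chandra–Itzykson–Zuber integral [19], and together they give

$$
\prod_{j<n}j!^2\;\frac{|\det e^{-iz_jq_l}|^2}{|\Delta(z)|^2\,\Delta(q)^2}.
$$

Integrating over the $q_j$, we get

$$
R_n=\det\Big[\frac{e^{-(y_j^2+y_l^2)/\alpha^2}}{\pi\alpha}\int_{-1}^{1}\frac{dq}{\sqrt{2\pi}}\,e^{-\alpha^2q^2/2-iq(z_j-\bar z_l)}\Big]_{j,l=1}^n, \tag{14}
$$

which is the FKS determinant.

The simplest new quantity is the correlation between a level of $H$ and an eigenvalue of $J(\beta)$. Take $n=2$, $\beta_1=0$, $x_1=0$, $\beta_2=\beta\ne0$ and $z_2=z=x+iy$, and put $b=\beta\cdot\bar\beta$. The integral depends on $V_{12}$ only through its modulus, so we set $V_{12}=\sqrt t$ and $dV=\pi\,dt$. With $\lambda=1+t$, introduce the orthonormal vectors

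$$
v=(\sqrt t,1)^T/\sqrt\lambda,\qquad u=(1,-\sqrt t)^T/\sqrt\lambda .
$$

Then $X_\mu=\beta^\mu\sqrt\lambda\,ve_2^\dagger$ and $\|X\|^2=\lambda b$. At $y_1=0$ we have $h=\sqrt\lambda\,(z-Y)ve_2^\dagger$, where $Y=\beta\cdot g$.

The matrix $h$ is Hermitian exactly when $h=\lambda s\,e_2e_2^\dagger$ for some real $s$. This means $Y_{vv}=z-s$ and $Y_{uv}=\sqrt t\,s$. The entries $Y_{vv}$, $Y_{uv}$ and $Y_{uu}$ are independent, and $Y_{uv}$ is a circular Gaussian of variance $b$. Let $P$ be the Gaussian law of $Y_{vv}$, which may be concentrated on a line. The delta function in Eq. (12) then becomes

$$
\frac{4\,\delta(y_1)}{\pi b\lambda}\int ds\,P(z-s)\,e^{-ts^2/b}.
$$

Order the indices as $1,\bar1,2,\bar2$, and write $Q$ with diagonal blocks $q',q$ and upper right block $Q_\times$. The compressed matrix $\mathcal K$ is

$$
\begin{pmatrix}\lambda(-s+ibq')&-ib\sqrt{t\lambda}\,Q_\times\\ -ib\sqrt{t\lambda}\,Q_\times^\dagger&\mathcal N-t(s-ibq)\end{pmatrix},
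$$

$$
\mathcal N=\mathrm{diag}\big(z-Y_{uu},\,\overline{z-Y_{uu}}\big)+i\,(\beta_A\cdot\beta_B\,q_{AB})_{A,B=2,\bar2}.
$$

From $Q^2=1$ we have $q'Q_\times=-Q_\times q$ and $Q_\times^\dagger Q_\times=1-q^2$. A Schur complement therefore gives

$$
\det\mathcal K=\lambda^2\det\big[tb\omega-(s+ibq)\mathcal N\big],\qquad \omega=b+s^2/b .
$$

If $q_\pm$ are the diagonal entries of $q$, the exponent is

$$
S=-i(zq_++\bar zq_-)+\tfrac12(\beta q_++\bar\beta q_-)^2-b\det q .
$$

Let $\partial_{AB}=\partial/\partial q_{BA}$. Averaging over $Y_{uu}$ gives $\langle\mathcal N\rangle e^S=i\partial e^S$ and $\langle\det\mathcal N\rangle e^S=-\det(\partial)\,e^S$.

The law of $q$ is invariant under unitary conjugation, and its eigenvalues have density $\frac38\Delta^2$ on $[-1,1]^2$, where $\Delta=q_1-q_2$. We may thus replace $e^S$ by its conjugation average $f(q_1,q_2)$. With $a_j=s+ibq_j$, the operator $\mathrm{Tr}[(s+ibq)\partial]$ acts on $f$ as $\sum a_j\partial_j$, and $\det\partial$ acts as $\Delta^{-1}\partial_1\partial_2\Delta$. Performing the $t$ integral and using $\gamma_2=1/12$, we obtain

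$$
R_2=\frac{\delta(y_1)e^{-b}}{8\pi^2b}\int ds\,P(z-s)\iint dq_1dq_2\Big[\Delta^2\Big(k_0f-ik_1\sum_ja_j\partial_jf\Big)-k_2\,\Delta\, a_1a_2\,\partial_1\partial_2(\Delta f)\Big],
$$

$$
k_0=b^2\Big(\frac2\omega+\frac6{\omega^2}\Big),\qquad k_1=b\Big(\frac1\omega+\frac2{\omega^2}\Big),\qquad k_2=\frac1\omega+\frac1{\omega^2}.
$$

Now integrate by parts. The interior terms add up to $(k_0-4bk_1+2b^2k_2)\Delta^2f$, which vanishes. The corners of the square give $8b(1+1/\omega)f(1,-1)$, and its edges give

$$
-2\int dq_2\,\Big[\Delta f\,a_1\Big(\frac{a_2}\omega+\frac{a_1}{\omega^2}\Big)\Big]_{q_1=-1}^{q_1=1}.
$$

The two edge terms are complex conjugates of each other. The case $n=1$ of Eq. (12) reads $R_1(z)=\pi^{-1}e^{-b}f(1,-1)\int ds\,P(z-s)$. Hence $R_2=\delta(y_1)[R_1(z)/\pi+\mathcal C(z)]$, with connected part

$$
\begin{aligned}
\mathcal C=\frac{e^{-b}}{\pi^2}\,\mathrm{Re}\int ds\,P(z-s)\Big\{&\frac{f(1,-1)}{b+is}\\
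&-\frac12\int_0^2d\tau\,(2-\tau)f(1,\tau-1)\Big[1-\frac{b\tau}{b+is}-\frac b{(b+is)^2}\Big]\Big\}.
\end{aligned} \tag{15}
$$

The Fourier transform of Eq. (15) is elementary. Write $\beta=\beta'+i\beta''$ with real $\beta',\beta''$. Under conjugation, $m=q_+-q_-$ is uniformly distributed, so

$$
e^{-b}(2-\tau)f(1,\tau-1)=\frac12\int_{\tau-2}^{2-\tau}dm\;e^{-i\tau x+my-b\tau+r\cdot r/2},\qquad r=\tau\beta'+im\beta'' .
$$

The square bracket in Eq. (15) equals $1-\int_0^\infty dk\,b(\tau+k)e^{-k(b+is)}$, and $1/(b+is)=\int_0^\infty dk\,e^{-k(b+is)}$. For real $\ell$, put $K=\tau+k$ and $p=K\beta'-i\ell\beta''$. The Gaussian integral is

$$
\int dy\,e^{(\ell+m)y}\int ds\,P(z-s)e^{-iks}=e^{-ikx-(p-r)\cdot(p-r)/2}.
$$

The terms quadratic in $r$ cancel, and the $m$ integral can be done. The result is

$$
\int dy\,e^{\ell y}\,\mathcal C=\frac1{\pi^2}\,\mathrm{Re}\int_0^\infty dK\,e^{-iKx}F(K,\ell),
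$$

with the *cross form factor*

$$
F=\tfrac12\,e^{-bK-p\cdot p/2}\Big[\Lambda(0)-\Lambda(K)+bK\int_0^K\Lambda(\tau)\,d\tau\Big]. \tag{16}
$$

Here $\Lambda(\tau)=e^{\tau p\cdot\beta'}\sin[(2-\tau)\,p\cdot\beta'']/(p\cdot\beta'')$ for $\tau\le2$, and $\Lambda(\tau)=0$ for $\tau>2$.

For real $\beta$, Eq. (16) becomes $F=\frac12e^{-bK-bK^2/2}\int_0^{\min(K,2)}e^{bK\tau}d\tau$. This is the transform of the Simons–Altshuler correlator [10],

$$
\frac1{\pi^2}\int_0^1dq\int_1^\infty dk\,\cos(qx)\cos(kx)\,e^{-b(k^2-q^2)/2}.
$$

For the ensemble of [5] we have $\beta=i\alpha/2$ and $b=\alpha^2/4$. Setting $\ell=0$ correlates the real parts of the eigenvalues of $J$ with the levels of its Hermitian part:

$$
F(K,0)=e^{-bK}\times\begin{cases}\dfrac K2+\dfrac{bK^2}4(4-K),&0\le K\le2,\\[2mm] 1+bK,&K\ge2.\end{cases} \tag{17}
$$

Equation (17) contains information that a single spectrum does not reveal. By Eq. (14), the real parts by themselves have form factor $1-(1-K/2)e^{-bK^2}$ for $K\le2$, and $1$ beyond. The same expression describes Hermitian levels displaced by independent Gaussian variables of variance $b$. If the levels of $H$ were really displaced in this way, the cross form factor would be $\min(K/2,1)e^{-bK^2/2}$. Instead it decays only exponentially.

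For large $\alpha$, Eq. (17) shows that the real parts retain the density fluctuations of $H$ only over distances of order $\alpha^2$ and beyond. For $K\ge2$, Eq. (17) is exactly the characteristic function of the density $2b^3/[\pi(x^2+b^2)^2]$. This is the law of level curvatures in the unitary class [20], which second-order perturbation theory predicts for small $\alpha$. Here it appears without corrections at every $\alpha$.

We add a remark on the scope of these results. Our proof uses Gaussian entries. We expect Eq. (12) to share the universality of the FKS kernel [7–9], but we have not proved this. When both matrices are non-Hermitian, we have not reduced the pair function to a form as simple as Eq. (16), nor examined its strongly non-Hermitian limit, where it should match [12].

To summarize, we have determined the joint local statistics of an entire Gaussian family of almost-Hermitian matrices. The FKS correlation functions and the Simons–Altshuler correlator are two special cases of the resulting formula. It also gives the correlations between different degrees of non-Hermiticity and between different times.

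---

[1] Y. V. Fyodorov and H.-J. Sommers, J. Math. Phys. **38**, 1918 (1997).

[2] N. Hatano and D. R. Nelson, Phys. Rev. Lett. **77**, 570 (1996); K. B. Efetov, Phys. Rev. Lett. **79**, 491 (1997).

[3] M. A. Stephanov, Phys. Rev. Lett. **76**, 4472 (1996).

[4] J. Ginibre, J. Math. Phys. **6**, 440 (1965).

[5] Y. V. Fyodorov, B. A. Khoruzhenko and H.-J. Sommers, Phys. Rev. Lett. **79**, 557 (1997), arXiv:cond-mat/9703152.

[6] M. Bender, Probab. Theory Relat. Fields **147**, 241 (2010).

[7] G. Akemann, M. Cikovic and M. Venker, Commun. Math. Phys. **362**, 1111 (2018).

[8] M. Osman, arXiv:2310.15001.

[9] Y. Ameur and S.-S. Byun, Anal. Math. Phys. **13**, 52 (2023); Y. Ameur, arXiv:2610.25364.

[10] B. D. Simons and B. L. Altshuler, Phys. Rev. Lett. **70**, 4063 (1993).

[11] P. Bourgade, G. Cipolloni and W. Hachem, arXiv:2409.02902.

[12] Y. V. Fyodorov and B. Lacroix-A-Chez-Toine, arXiv:2606.20824.

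[13] Y. V. Fyodorov, arXiv:2609.13434.

[14] Y. V. Fyodorov and D. V. Savin, Phys. Rev. Lett. **108**, 184101 (2012).

[15] H.-J. Sommers and S. Iida, Phys. Rev. E **49**, R2513 (1994); Y. V. Fyodorov, arXiv:2506.21058.

[16] A. Edelman, E. Kostlan and M. Shub, J. Amer. Math. Soc. **7**, 247 (1994); A. Maltsev and M. Osman, arXiv:2310.11429.

[17] E. Brézin and S. Hikami, Commun. Math. Phys. **214**, 111 (2000); Y. V. Fyodorov and E. Strahov, Nucl. Phys. B **630**, 453 (2002).

[18] J.-M. Azaïs and M. Wschebor, *Level Sets and Extrema of Random Processes and Fields* (Wiley, 2009), Theorem 6.2 and Proposition 6.5.

[19] M. L. Mehta, *Random Matrices*, 3rd ed. (Elsevier, 2004).

[20] J. Zakrzewski and D. Delande, Phys. Rev. E **47**, 1650 (1993); F. von Oppen, Phys. Rev. Lett. **73**, 798 (1994).
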